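\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\len}[1]{\lVert #1\rVert}

\title{The edge-Erd\H{o}s-P\'osa property of long cycles\\ has a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Bruhn, Heinlein and Joos: in a graph without $k$ edge-disjoint cycles of length at least~$\ell$, all such cycles can be destroyed by deleting $O(k^2\log k+k\ell)$ edges. The proof rests on the observation that, once the cycles of length between $\ell$ and $2\ell$ are gone, lying on a common short cycle is an equivalence relation on the edges.
\end{abstract}

\section{Introduction}

Two edges of a graph belong to the same block if they lie on a common cycle. In this note we use the same definition, with short cycles only, to pack and cover the long ones.

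Erd\H{o}s and P\'osa~\cite{EP62,EP65} showed that a graph without $k$ disjoint cycles can be turned into a forest by deleting $O(k\log k)$ vertices, and that the corresponding statement for edges holds as well. Fix an integer $\ell$, and call a cycle \emph{long} if it has at least $\ell$ edges, and \emph{short} otherwise. For vertex-disjoint long cycles, Birmel\'e, Bondy and Reed~\cite{BBR07} obtained a bound of $O(k^2\ell)$. Fiorini and Herinckx~\cite{FH14} lowered it to $O(k\ell\log k)$, and Mousset, Noever, \v{S}kori\'c and Weissenberger~\cite{MNSW17} to the optimal $O(k\ell+k\log k)$.

Birmel\'e et al.\ also asked about edge-disjoint long cycles. Their question was settled by Bruhn, Heinlein and Joos~\cite{BHJ19}, with the bound $210k^2\log k+10\ell(k-1)$. We reprove this theorem, with smaller constants.

\begin{theorem}\label{thm:main}
Let $k$ and $\ell$ be positive integers, and let $G$ be a graph without $k$ edge-disjoint long cycles. Then there is a set $X\subseteq E(G)$ with
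\[
|X|\le (k-1)\bigl(4k\lceil\log 2k\rceil+2\ell\bigr)=O(k^2\log k+k\ell)
\]
such that every cycle of $G-X$ is short.
\end{theorem}

We call an edge set that meets all long cycles a \emph{hitting set}.

Section~\ref{sec:dis} compares the bound and the proof with earlier ones. Section~\ref{sec:prelim} contains the one classical lemma that we need, and Section~\ref{sec:proof} the proof of Theorem~\ref{thm:main}.

\section{Discussion}\label{sec:dis}

\subsection{The size of the hitting set}

Hitting sets of size $\Omega(k\ell+k\log k)$ are sometimes necessary, and Bruhn et al.~\cite{BHJ19} expect this to be the true order. We do not close the gap.

Cames van Batenburg, Joret and Ulmer~\cite{CJU20} proved the upper bound $O(k\ell\log(k\ell))$, by an argument that is much shorter than the one in~\cite{BHJ19} and is the simplest we know of. Their bound and that of Theorem~\ref{thm:main} are incomparable. Theirs is better when $\ell$ is fixed, but for fixed $k$ it is of order $\ell\log\ell$ instead of~$\ell$.

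\subsection{Earlier proofs}

The proof in~\cite{BHJ19} starts from an extremal \emph{frame}, a subgraph all of whose cycles are long. It groups the bridges of the frame into hubs, and most of the work goes into showing that the closures of these hubs capture exactly the short cycles. The proof in~\cite{CJU20} partitions a minimal counterexample into balls, shows by reductions that their block trees branch often, and contracts the balls to obtain a minor of large minimum degree.

What lets us avoid this work? We define the substitutes for hub closures before any frame is chosen, as the classes of an equivalence relation. A frame then comes for free, as a union of spanning forests, and it serves only to count the steps of a greedy procedure. To our knowledge these two points are new.

The other ingredients are borrowed. Discarding cycles of intermediate length is a trick of Birmel\'e et al.~\cite{BBR07}, and frames go back to Simonovits~\cite{Sim67}. The shortcut argument in Claim~\ref{clm:colour} occurs in both~\cite{BHJ19} and~\cite{CJU20}. The use of Menger's theorem in Claim~\ref{clm:step}, which gives either a small cut or $k$ closed trails, follows the last step of~\cite{BHJ19}. Classes of edges linked by \emph{chains} of short cycles were studied, for a different purpose, by Batagelj and Zaver\v{s}nik~\cite{BZ03}.

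\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, while multigraphs may have loops and parallel edges. Logarithms are binary. We write $\len{C}$ for the length of a cycle $C$, and $c(M)$ for the number of components of~$M$. Two textbook facts~\cite{Die10} are used without proof:
\begin{itemize}
\item any two edges of a $2$-connected graph lie on a common cycle; and
\item two distinct vertices are either joined by $k$ edge-disjoint paths or separated by at most $k-1$ edges (Menger's theorem).
\end{itemize}

The \emph{cycle rank} of a multigraph $M$ is
\[
r(M)=|E(M)|-|V(M)|+c(M).
\]
It is never negative, and deleting an edge lowers it by $0$ or~$1$. The next lemma is the edge version of the Erd\H{o}s-P\'osa theorem~\cite{EP62}. For completeness we include the standard proof.

\begin{lemma}\label{lem:EP}
Every multigraph of cycle rank at least $4k\lceil\log 2k\rceil$ contains $k$ edge-disjoint cycles.
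\end{lemma}

\begin{proof}
Put $t=\lceil\log 2k\rceil$, so that $4kt=2k\cdot 2t\le 4^t$. We show for $j=0,\ldots,k$ that every multigraph $M$ with $r(M)\ge 4jt$ has $j$ edge-disjoint cycles. This is trivial for $j=0$, so let $j\ge1$. By deleting edges we may assume that $r(M)=4jt$. Deleting a vertex of degree at most~$1$, or suppressing a loopless vertex of degree~$2$, changes neither the cycle rank nor the maximum number of edge-disjoint cycles. So we may also assume that $M$ has a loop or has minimum degree at least~$3$.

Suppose that $M$ has no cycle of length at most~$4t$. Then its minimum degree is at least~$3$, and counting the vertices within distance $2t$ of a fixed vertex gives $|V(M)|\ge 1+3(4^t-1)\ge 2\cdot 4^t$. Hence
\[
r(M)>|E(M)|-|V(M)|\ge \tfrac12|V(M)|\ge 4^t\ge 4jt,
\]
a contradiction. Thus $M$ has a cycle of length at most $4t$. Deleting its edges leaves cycle rank at least $4(j-1)t$, and induction provides $j-1$ further cycles.
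\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

The plan is as follows. After removing $O(k\ell)$ edges, we colour the remaining edges so that the short cycles are precisely the monochromatic ones. The union of spanning forests of the colours then has only long cycles, and therefore has cycle rank $O(k\log k)$. As long as a long cycle survives, we lower this rank by deleting fewer than $k$ edges.

\medskip
Let $G$ be a graph on $n$ vertices without $k$ edge-disjoint long cycles. Take a maximal family of edge-disjoint long cycles of length less than $2\ell$, and let $X_0$ be the set of their edges. Then $|X_0|\le 2\ell(k-1)$, and with $G'=G-X_0$ we have:
\begin{equation}\label{gap}
\text{\emph{every cycle in $G'$ of length less than $2\ell$ is short.}}
\end{equation}

\subsection{Colours}

For $e,f\in E(G')$, write $e\sim f$ if $e=f$ or if some short cycle of $G'$ contains both $e$ and~$f$.

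\begin{claim}\label{clm:equiv}
The relation $\sim$ is an equivalence relation.
\end{claim}

\begin{proof}
Only transitivity needs an argument. Let $e,f,g$ be distinct edges, and let $C$ and $D$ be short cycles of $G'$ through $e,f$ and through $f,g$, respectively. As $C$ and $D$ share an edge, $C\cup D$ is $2$-connected, and so contains a cycle through $e$ and~$g$. Since $C\cup D$ has fewer than $2\ell$ edges, this cycle is short by~\eqref{gap}.
\end{proof}

Give each equivalence class its own colour. This colouring stays fixed for the rest of the proof, also when we pass to subgraphs of~$G'$.

\begin{claim}\label{clm:colour}
A cycle of $G'$ is short if and only if it is monochromatic.
\end{claim}

\begin{proof}
Short cycles are monochromatic by definition. Suppose that there is a monochromatic long cycle, and let $C$ be a shortest one. Let $B$ be the subgraph of $G'$ formed by all edges that have the colour of~$C$.

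By~\eqref{gap} we have $\len{C}\ge 2\ell$, so $C$ has vertices $x,y$ with $\dist_C(x,y)=\ell$. Pick two distinct edges of $C$, one at $x$ and one at~$y$. They have the same colour and therefore lie on a common short cycle, which is contained in~$B$. Thus $\dist_B(x,y)<\dist_C(x,y)$.

Among all $u,v\in V(C)$ with $\dist_B(u,v)<\dist_C(u,v)$, choose a pair with $\dist_B(u,v)$ minimum, and let $P$ be a shortest $u$--$v$-path in~$B$. No inner vertex $w$ of $P$ lies on $C$, since by the triangle inequality in $C$ one of the pairs $u,w$ and $w,v$ would be a better choice. Hence $P$ and a longest $u$--$v$-path in $C$ form a cycle in $B$. Its length is greater than $\len{C}/2\ge\ell$ and less than $\len{C}$, contrary to the choice of~$C$.
\end{proof}

\subsection{Frames}

Let $H$ be a spanning subgraph of $G'$. For each colour $i$, let $H_i$ be the spanning subgraph of $H$ that consists of its edges of colour~$i$. Choose a spanning tree in every component of every $H_i$, and call the union $F$ of these trees a \emph{frame} of~$H$. The ends of each edge of $H$ are joined by a path in $F$, so $c(F)=c(H)$. Every frame of $H$ therefore has cycle rank
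\begin{equation}\label{mu}
\mu(H):=\sum_i\bigl(n-c(H_i)\bigr)-n+c(H).
\end{equation}
A frame has no monochromatic cycle, so all its cycles are long by Claim~\ref{clm:colour}. In particular, it does not have $k$ edge-disjoint cycles, and Lemma~\ref{lem:EP} yields
\begin{equation}\label{mubound}
0\le\mu(H)<4k\lceil\log 2k\rceil.
\end{equation}

\subsection{The hitting set}

\begin{claim}\label{clm:step}
If a spanning subgraph $H$ of $G'$ contains a long cycle, then there is a set $Y$ of at most $k-1$ edges of $H$ such that $\mu(H-Y)=\mu(H)-1$.
\end{claim}

\begin{proof}
A \emph{piece} is a component of some $H_i$ that has at least one edge. Distinct pieces are edge-disjoint, and every monochromatic cycle or non-trivial monochromatic path of $H$ lies in a piece. Let $I$ be the bipartite graph between the vertices of $H$ and the pieces, in which each vertex is adjacent to the pieces that contain it.

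A long cycle of $H$ is not monochromatic, by Claim~\ref{clm:colour}. Going once around it, list alternately the vertices at which the colour changes and the pieces that contain the segments in between. This gives a closed walk in~$I$. The walk repeats no edge, as each listed vertex of $H$ occurs once, and between two different pieces. So $I$ contains a cycle. In other words, there are $s\ge2$ distinct vertices $v_1,\ldots,v_s$ and distinct pieces $B_1,\ldots,B_s$ such that $v_j,v_{j+1}\in V(B_j)$ for all $j$, where $v_{s+1}=v_1$.

Suppose that each $B_j$ contains $k$ edge-disjoint $v_j$--$v_{j+1}$-paths $P_j^1,\ldots,P_j^k$. For $a=1,\ldots,k$, concatenate $P_1^a,\ldots,P_s^a$ to $W^a$. Then $W^1,\ldots,W^k$ are edge-disjoint non-trivial closed trails, and each of them contains a cycle. None of these cycles is monochromatic, because the edges that $W^a$ has in any one piece lie on a single path. By Claim~\ref{clm:colour} we have found $k$ edge-disjoint long cycles in $G$, which is impossible.

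By Menger's theorem, and by symmetry, we may thus assume that at most $k-1$ edges separate $v_1$ from $v_2$ in~$B_1$. Let $Y\subseteq E(B_1)$ be a smallest set that does so. Then $B_1-Y$ has exactly two components, one containing $v_1$ and the other containing~$v_2$. Hence deleting $Y$ raises $c(H_i)$ by one for the colour $i$ of $B_1$, and does not affect the other colours. Nor does it change $c(H)$, since $v_1$ and $v_2$ are still joined by a path in $B_2\cup\dots\cup B_s$. The claim now follows from~\eqref{mu}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Starting with $H=G'$, apply Claim~\ref{clm:step} and replace $H$ by $H-Y$ for as long as $H$ contains a long cycle. By~\eqref{mubound}, this stops after fewer than $4k\lceil\log 2k\rceil$ steps, and each step deletes at most $k-1$ edges. The deleted edges together with $X_0$ form a hitting set of size at most
\[
(k-1)\cdot 4k\lceil\log 2k\rceil+2\ell(k-1).\qedhere
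\]
\end{proof}

\begin{thebibliography}{10}

\bibitem{BZ03}
V.~Batagelj and M.~Zaver\v{s}nik, \emph{Short cycles connectivity}, arXiv:cs/0308011 (2003).

\bibitem{BBR07}
E.~Birmel\'e, J.A.~Bondy, and B.A.~Reed, \emph{The Erd\H{o}s-P\'osa property for long circuits}, Combinatorica \textbf{27} (2007), 135--145.

\bibitem{BHJ19}
H.~Bruhn, M.~Heinlein, and F.~Joos, \emph{Long cycles have the edge-Erd\H{o}s-P\'osa property}, Combinatorica \textbf{39} (2019), 1--36.

\bibitem{CJU20}
W.~Cames van Batenburg, G.~Joret, and A.~Ulmer, \emph{Erd\H{o}s-P\'osa from ball packing}, SIAM J.\ Discrete Math.\ \textbf{34} (2020), 1609--1619.

\bibitem{Die10}
R.~Diestel, \emph{Graph theory}, fourth ed., Springer, Heidelberg, 2010.

\bibitem{EP62}
P.~Erd\H{o}s and L.~P\'osa, \emph{On the maximal number of disjoint circuits of a graph}, Publ.\ Math.\ Debrecen \textbf{9} (1962), 3--12.

\bibitem{EP65}
P.~Erd\H{o}s and L.~P\'osa, \emph{On independent circuits contained in a graph}, Canad.\ J.\ Math.\ \textbf{17} (1965), 347--352.

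\bibitem{FH14}
S.~Fiorini and A.~Herinckx, \emph{A tighter Erd\H{o}s-P\'osa function for long cycles}, J.\ Graph Theory \textbf{77} (2014), 111--116.

\bibitem{MNSW17}
F.~Mousset, A.~Noever, N.~\v{S}kori\'c, and F.~Weissenberger, \emph{A tight Erd\H{o}s-P\'osa function for long cycles}, J.\ Combin.\ Theory Ser.~B \textbf{125} (2017), 21--32.

\bibitem{Sim67}
M.~Simonovits, \emph{A new proof and generalizations of a theorem of Erd\H{o}s and P\'osa on graphs without $k+1$ independent circuits}, Acta Math.\ Acad.\ Sci.\ Hungar.\ \textbf{18} (1967), 191--206.

\end{thebibliography}

\end{document}
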